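# Checking Dynamic Consistency of Conditional Hyper Temporal Networks without Games

Claude

*Autonomous unpublished manuscript*

### A Short Proof of the (pseudo) Singly-Exponential Time Bound

**Abstract.** Comin and Rizzi proved that dynamic consistency and $\epsilon$-dynamic consistency of multi-head Conditional Hyper Temporal Networks (CHyTNs) can be checked in (pseudo) singly-exponential time. Their proof combines a rounding analysis of the reaction time with a reduction to Mean Payoff Games. We give a short proof that needs neither and invokes no external theorem. A viable dynamic strategy makes its observations at fewer distinct instants than there are scenarios. One longest-path argument then moves the strategy onto an explicit finite grid, where a solution is found by postponing one event at a time. The resulting time bound is smaller than the original ones and does not depend on $\epsilon$.

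**Keywords:** Dynamic Consistency, Conditional Temporal Networks, Hyper Temporal Networks, Longest Paths, Reaction Time.

## 1 Introduction and Motivation

A temporal plan assigns times to events, subject to bounds on their distances. Simple Temporal Networks (STNs) [9] express conjunctions of such bounds, and Hyper Temporal Networks (HyTNs) [6] add certain disjunctions. In a conditional network [13, 15], the events and constraints that apply depend on propositions whose values are observed during execution. The network is *dynamically consistent* if a planner who knows only the past observations can always meet the constraints.

Comin and Rizzi [8], extending [7], combined these features in the CHyTN model. They also introduced *$\epsilon$-dynamic consistency*, in which the planner needs time $\epsilon$ to react. Consider a multi-head CHyTN with $n$ events, propositions $P$, $S=2^{|P|}$ scenarios, hyperarcs $\mathcal A$ of total size $m$, and integer weights of absolute value at most $W$. Their main result [8, Theorem 10] decides $\epsilon$-dynamic consistency, for $\epsilon=N/D$ with $N,D$ positive integers, in deterministic time

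$$O\big(S^2|\mathcal A|m+S^3n|\mathcal A||P|+S^3nm+S^4n^2|P|\big)\,WD, \tag{1}$$

and dynamic consistency in deterministic time

$$O\big(S^3n|\mathcal A|m+S^4n^2|\mathcal A||P|+S^4n^2m+S^5n^3|P|\big)\,W. \tag{2}$$

In both cases a strategy is returned when one exists.

Their proof expands the network into a HyTN. This is reduced to a Mean Payoff Game by [6], and the game is solved through the energy games of [2]. A separate argument, which ranks the fractional parts of a schedule, shows that $\epsilon=1/(Sn)$ suffices for dynamic consistency.

### 1.1 Contribution

We prove both statements with the single bound

$$O\big(S^3nm+S^4n^2|P|\big)\,W.$$

This is smaller than (1) by a factor of at least $D$, and smaller than (2) by a factor of at least $Sn$.

The simplification comes from taking longest paths in a graph whose vertices are the *instants* used by a strategy. Fewer than $S$ of these instants carry an observation, so a simple path or cycle incurs fewer than $S$ reaction delays. Applied to paths, this fact gives a finite set of candidate execution times. Applied to cycles, it shows that $\epsilon=1/S$ suffices. Once the candidate times are known, a four-line algorithm with one invariant finishes the proof.

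### 1.2 Organization

Sections 2 and 3 give the background and the model. Section 4 relates the two notions of consistency, states the results and presents the algorithm. Section 5 proves the results. Section 6 discusses earlier work and the origin of each ingredient, and Section 7 concludes.

## 2 Background

### 2.1 Simple Temporal Networks

We need only the following classical fact about difference constraints (see, e.g., [9]). Loops and parallel arcs are allowed, and a loop counts as a simple cycle.

**Lemma 1.** *Suppose a finite directed graph with real arc lengths has no simple cycle of positive length. Then there is a function $f$ on its vertices such that $f(b)\ge f(a)+c$ for every arc $a\to b$ of length $c$, and every value of $f$ is the length of a simple, possibly empty, path.*

*Proof.* Let $f(b)$ be the maximum length of a walk that starts anywhere and ends at $b$. Deleting a simple cycle from a walk does not decrease its length, so the maximum exists and is attained by a simple path. Appending the arc $a\to b$ to a longest walk ending at $a$ gives the inequality. ∎

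### 2.2 Hyper Temporal Networks

We regard a multi-head HyTN as a finite system of *constraints*

$$x\ \ge\ \min\{y_1+c_1,\dots,y_k+c_k\},\qquad k\ge 1,$$

on real variables. We call $x$ the *tail* of the constraint, and the inequalities $x\ge y_i+c_i$ its *alternatives*. The constraint holds exactly when at least one alternative holds.

## 3 Conditional Hyper Temporal Networks

The definitions are those of [8], in lighter notation. A *label* is a conjunction of literals over a finite set $P$ of propositions. A *scenario* is a map $s:P\to\{\top,\bot\}$.

**Definition 1 (CHyTN).** A multi-head CHyTN $\Gamma$ consists of:

- a finite set $V$ of events, each event $u$ having a label $L(u)$;
- a distinct *observation event* $O_q\in V$ for each $q\in P$;
- a finite set $\mathcal A$ of hyperarcs, each hyperarc $A$ having a tail $t_A\in V$ and a nonempty set of heads $H_A\subseteq V$, with a weight $w_A(h)\in\mathbb Z$ and a label $L_A(h)$ for each head $h$.

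Of the well-definedness conditions imposed in [8], we use only the following.

- **(WD1)** $L_A(h)$ implies both $L(t_A)$ and $L(h)$.
- **(WD2)** If $q$ occurs in $L(u)$, then $L(u)$ implies $L(O_q)$, and $\mathcal A$ contains a hyperarc with tail $u$, sole head $O_q$, negative weight and label $L(u)$.

As in the main theorem of [8], all CHyTNs here are multi-head. Conditional Simple Temporal Networks (CSTNs) are the case of one head per hyperarc. Put

$$n=|V|,\qquad S=2^{|P|},\qquad m=\sum_{A\in\mathcal A}(|H_A|+1),\qquad W=\max_{A,h}|w_A(h)|.$$

As usual, arithmetic operations have unit cost, and a vanishing parameter in a time bound is read as $1$.

Let $V_s$ be the set of events whose label is true in $s$. Let $H_A^s$ be the set of heads $h\in H_A$ such that $L_A(h)$ is true in $s$.

**Definition 2 (Viable strategy).** A *strategy* $\sigma$ assigns a real time $\sigma_s(u)$ to every scenario $s$ and event $u\in V_s$. It is *viable* if, whenever $H_A^s\neq\emptyset$,

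$$\sigma_s(t_A)\ \ge\ \min_{h\in H_A^s}\big(\sigma_s(h)-w_A(h)\big). \tag{V}$$

For scenarios $s,s'$ and a given strategy $\sigma$, define

$$\Delta(s;s')=\{O_q\in V_s : s(q)\ne s'(q)\},\qquad d(s,s')=\min_{v\in\Delta(s;s')}\sigma_s(v),$$

with $\min\emptyset=\infty$. Thus $d(s,s')$ is the first time at which an observation made in $s$ rules out $s'$. The observations made strictly before $u$ in $s$ are consistent with $s'$ exactly when $\sigma_s(u)\le d(s,s')$.

**Definition 3 (Dynamic consistency).** A strategy is *dynamic* if, for all $s,s'$ and all $u\in V_s\cap V_{s'}$,

$$\sigma_s(u)\le d(s,s')\ \Longrightarrow\ \sigma_{s'}(u)=\sigma_s(u). \tag{DC}$$

The network is *dynamically consistent* if it has a viable dynamic strategy.

We use (WD2) only through the following property of every viable strategy:

$$u\in V_s\ \text{ and }\ \sigma_s(u)\le d(s,s')\ \Longrightarrow\ u\in V_{s'}. \tag{3}$$

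Indeed, if $u\in V_s\setminus V_{s'}$, then $L(u)$ mentions some $q$ with $s(q)\ne s'(q)$. By (WD2) and (V), we have $O_q\in V_s$ and $\sigma_s(O_q)<\sigma_s(u)$. Hence $d(s,s')<\sigma_s(u)$.

## 4 Algorithmics of Dynamic Consistency

### 4.1 $\epsilon$-dynamic consistency

**Definition 4 ([8]).** Let $\epsilon>0$. A strategy is *$\epsilon$-dynamic* if, for all $s,s'$ and all $u\in V_s\cap V_{s'}$,

$$\sigma_s(u)\ \ge\ \min\Big(\{\sigma_{s'}(u)\}\cup\{\sigma_s(v)+\epsilon : v\in\Delta(s;s')\}\Big). \tag{H}$$

The network is *$\epsilon$-dynamically consistent* if it has a viable $\epsilon$-dynamic strategy.

The constraints (V) and (H) form a HyTN $\mathcal H_\epsilon$ on the at most $Sn$ variables $(s,u)$. By definition, its solutions are the viable $\epsilon$-dynamic strategies. For a variable $x=(s,u)$ we also write $\sigma(x)$ for $\sigma_s(u)$.

**Lemma 2** (cf. [8, Lemmas 6 and 7]). *A viable strategy is dynamic if and only if it is $\epsilon$-dynamic for some $\epsilon>0$.*

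*Proof.* The right side of (H) equals $\min\{\sigma_{s'}(u),\,d(s,s')+\epsilon\}$.

($\Rightarrow$) Choose $\epsilon>0$ such that distinct times used by $\sigma$ are at least $\epsilon$ apart. If $\sigma_s(u)\le d(s,s')$, then (DC) gives (H). Otherwise $\sigma_s(u)\ge d(s,s')+\epsilon$, which also gives (H).

($\Leftarrow$) By (3) and (H),

$$u\in V_s\ \text{ and }\ \sigma_s(u)\le d(s,s')\ \Longrightarrow\ u\in V_{s'}\ \text{ and }\ \sigma_{s'}(u)\le\sigma_s(u). \tag{4}$$

If $d(s,s')$ is finite, apply (4) to an event of $\Delta(s;s')$ attaining it. This event then lies in $\Delta(s';s)$ and occurs no later in $s'$ than in $s$. So $d(s',s)\le d(s,s')$ for all $s,s'$, which means that $d$ is symmetric.

The premise of (4) therefore yields $\sigma_{s'}(u)\le\sigma_s(u)\le d(s',s)$. Applying (4) with $s$ and $s'$ exchanged gives $\sigma_s(u)\le\sigma_{s'}(u)$, and (DC) follows. ∎

For $\delta>0$, define the grid

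$$T_\delta=\{\,i+j\delta\ :\ i,j\in\mathbb Z,\ \ |i|\le SnW,\ \ 0\le j<S\,\}.$$

It has $O(S^2nW)$ points, whatever the value of $\delta$. The next theorem is proved in Section 5.

**Theorem 1.** *Let $\Gamma$ be $\epsilon$-dynamically consistent, and let $\delta\in\{\epsilon,\,1/S\}$. Then $\Gamma$ has a viable $\delta$-dynamic strategy with all its times in $T_\delta$.*

### 4.2 A (pseudo) Singly-Exponential Time Algorithm

Our main result contains the bounds (1) and (2). Its proof is also in Section 5.

**Theorem 2.** *Given a CHyTN $\Gamma$, each of the following tasks can be performed deterministically in time $O\big(S^3nm+S^4n^2|P|\big)W$.*

1. *Given any rational $\epsilon>0$, decide whether $\Gamma$ is $\epsilon$-dynamically consistent and, if so, return a viable $\epsilon$-dynamic strategy.*
2. *Decide whether $\Gamma$ is dynamically consistent and, if so, return a viable dynamic strategy.*

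Algorithm 1 performs the first task. With $\epsilon=1/S$, it performs the second.

> **Algorithm 1:** $\texttt{postpone}(\Gamma,\epsilon)$
>
> 1. Build $\mathcal H_\epsilon$, sort $T_\epsilon$, and set $\sigma(x)\leftarrow\min T_\epsilon$ for every variable $x$.
> 2. If $\sigma$ satisfies every constraint, return $(\texttt{YES},\sigma)$.
> 3. Let $x$ be the tail of a violated constraint. If $\sigma(x)=\max T_\epsilon$, return $\texttt{NO}$.
> 4. Advance $\sigma(x)$ to the next point of $T_\epsilon$ and go to line 2.

## 5 Bounding Analysis on the Execution Times

An *observation time* of $\sigma$ is a number of the form $\sigma_s(O_q)$, for some scenario $s$ and some $O_q\in V_s$.

**Lemma 3.** *A viable dynamic strategy has fewer than $S$ observation times.*

*Proof.* Let $t=\sigma_s(O_q)$, and let $B$ be the set of propositions observed strictly before $t$ in $s$. Note that $q\notin B$. Let $s'$ agree with $s$ on $B$, make $q$ true, and make every other proposition false.

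Then $d(s,s')\ge t$. By (3) and (DC), every event executed by time $t$ in $s$ is executed at the same time in $s'$. This applies to $O_r$ for every $r\in B\cup\{q\}$, and so for every $r$ that is true in $s'$. Consequently

$$t=\max\{\sigma_{s'}(O_r): s'(r)=\top\}.$$

Thus $t$ is determined by $s'$, which is one of the $S-1$ scenarios having a true proposition. ∎

**Example.** Suppose $O_p$ occurs at time $0$, and $O_q$ occurs at time $1$ if $p$ is true and at time $2$ otherwise. The proof recovers the times $0,1,2$ from the scenarios $p\wedge\neg q$, $\ p\wedge q$, $\ \neg p\wedge q$, respectively.

*Proof of Theorem 1.* Let $\sigma$ be a solution of $\mathcal H_\epsilon$. It is dynamic by Lemma 2, so Lemma 3 applies to it.

Form a graph whose vertices are the at most $Sn$ distinct times used by $\sigma$. From each constraint choose an alternative $x\ge y+c$ that $\sigma$ satisfies, and draw an arc $\sigma(y)\to\sigma(x)$ of length $c$. Call it a *reaction arc* if it comes from a term $\sigma_s(v)+\epsilon$ of (H). Every reaction arc leaves an observation time. Every other arc has an integer length of absolute value at most $W$.

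Consider a simple path or cycle with $j$ reaction arcs, whose other arcs have total length $i$. It leaves each vertex at most once, so

$$i\in\mathbb Z,\qquad |i|\le SnW,\qquad 0\le j<S. \tag{5}$$

For a cycle, summing the inequalities $\sigma(x)\ge\sigma(y)+c$ along its arcs also gives $i+j\epsilon\le0$.

Now change the length of every reaction arc to $\delta$. No simple cycle becomes positive. This is clear if $\delta=\epsilon$ or $j=0$. In the remaining case $i\le -j\epsilon<0$, so $i\le-1$ and $i+j/S<0$.

Let $f$ be given by Lemma 1 for the new lengths. Its values lie in $T_\delta$ by (5). The strategy $f\circ\sigma$ satisfies every chosen alternative, with $\delta$ in place of $\epsilon$. Hence it solves $\mathcal H_\delta$. ∎

*Proof of Theorem 2.*

**Item 1.** Algorithm 1 terminates, because each iteration advances a variable within a finite set. If it answers YES, then $\sigma$ is viable and $\epsilon$-dynamic.

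Conversely, suppose $\Gamma$ is $\epsilon$-dynamically consistent. By Theorem 1, $\mathcal H_\epsilon$ has a solution $\tau$ with values in $T_\epsilon$. We claim that $\sigma\le\tau$ pointwise throughout the run. This holds initially. If it holds and $\sigma$ violates the constraint $x\ge\min_i(y_i+c_i)$, then

$$\sigma(x)<\min_i\big(\sigma(y_i)+c_i\big)\le\min_i\big(\tau(y_i)+c_i\big)\le\tau(x).$$

Since $\tau(x)\in T_\epsilon$, the grid point after $\sigma(x)$ exists and is at most $\tau(x)$. So the claim is preserved and the algorithm never answers NO.

**Item 2.** Run the algorithm with $\epsilon=1/S$. If $\Gamma$ is dynamically consistent, then it is $(1/S)$-dynamically consistent by Lemma 2 and Theorem 1, so the answer is YES. Conversely, any returned strategy is viable, and is dynamic by Lemma 2.

**Running time.** The constraints have $M\le Sm+S^2n(|P|+1)$ alternatives in total. Store the truth value of each alternative and the number of true alternatives in each constraint. Keep the constraints for which this number is zero in a doubly linked list. Lines 2 and 3 then take constant time.

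When a variable advances, re-evaluate the alternatives in which it occurs and update these records, in constant time per alternative. An alternative involves at most two variables, and each advances fewer than $|T_\epsilon|$ times. Every advance re-evaluates at least one alternative, so the whole loop costs

$$O(|T_\epsilon|\,M)=O\big(S^3nm+S^4n^2|P|\big)\,W.$$

Building $\mathcal H_\epsilon$ and the records takes time $O(Sm|P|+S^2n|P|)$. Sorting $T_\epsilon$, by merging its $S$ arithmetic progressions one after another, takes time $O(S|T_\epsilon|)$. Both are within the bound. ∎

**Remark.** Every dynamically consistent CHyTN thus tolerates the reaction time $2^{-|P|}$. This removes the factor $1/n$ from the lower bound of [8, Theorem 8]. An exponential dependence on $|P|$ is unavoidable by [8, Theorem 12].

## 6 Related Works

The closest work is that of Comin and Rizzi [7, 8]. The system $\mathcal H_\epsilon$, the equivalence in Lemma 2, and the device of keeping one satisfied alternative per constraint are theirs. Copying the network once per scenario, and the sets $\Delta(s;s')$, go back to Tsamardinos, Vidal and Pollack [15].

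Algorithm 1 is a standard lifting procedure. It is a unit-step form of the value iteration of Brim et al. [2], which is also the solver at the end of the reductions in [8]. The same principle underlies the tractability of max-closed constraints [14], and the counters are those of linear-time Horn satisfiability [10]. A small-model property for integer constraints of this kind is due to Bezem, Nieuwenhuis and Rodríguez-Carbonell [1]. The cycle argument that replaces a small positive delay by a fixed fraction is folklore for difference constraints.

Tree representations of strategies appear in [3, 8], and Lemma 3 reflects that structure. To our knowledge, the new step is to use this count in a graph on instants, so that one argument gives both the grid and the reaction time.

Constraint-propagation algorithms for CSTNs, under several reaction semantics, are given in [11, 12]. They do not treat hyperarcs. Cairo, Comin and Rizzi [3] handle instantaneous reactions by calling the algorithm of [7] as a subroutine. Cairo and Rizzi [4] prove that dynamic consistency of CSTNs is PSPACE-complete.

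Strongly polynomial algorithms for Mean Payoff Games have recently been announced; see Comin [5] and the work of OpenAI and of Hajiaghayi and Mittal cited there. In the reduction of [8] they would remove the factor $W$ from the cost of deciding consistency. They rely on much heavier machinery, and their exponents do not give (1) or (2) when $W$ is small.

## 7 Conclusion

The main theorem of [8] follows from a count of observation times, one application of longest paths, and a monotone search on a finite grid. The proof covers every rational reaction time with the same number of arithmetic operations. It also improves the running time and the lower bound on the critical reaction time.

## References

[1] M. Bezem, R. Nieuwenhuis, E. Rodríguez-Carbonell. The max-atom problem and its relevance. *LPAR*, 2008.

[2] L. Brim, J. Chaloupka, L. Doyen, R. Gentilini, J.-F. Raskin. Faster algorithms for mean-payoff games. *Formal Methods in System Design* 38, 2011.

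[3] M. Cairo, C. Comin, R. Rizzi. Instantaneous reaction-time in dynamic-consistency checking of conditional simple temporal networks. *TIME*, 2016. Extended version: arXiv:1608.04132.

[4] M. Cairo, R. Rizzi. Dynamic controllability of conditional simple temporal networks is PSPACE-complete. arXiv:1608.08545, 2016.

[5] C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.

[6] C. Comin, R. Posenato, R. Rizzi. Hyper temporal networks. arXiv:1503.03974, 2015.

[7] C. Comin, R. Rizzi. Dynamic consistency of conditional simple temporal networks via mean payoff games: a singly-exponential time DC-checking. *TIME*, 2015. arXiv:1505.00828.

[8] C. Comin, R. Rizzi. Checking dynamic consistency of conditional hyper temporal networks via mean payoff games: hardness and (pseudo) singly-exponential time algorithm. arXiv:1602.06260, 2016.

[9] R. Dechter, I. Meiri, J. Pearl. Temporal constraint networks. *Artificial Intelligence* 49, 1991.

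[10] W. F. Dowling, J. H. Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. *Journal of Logic Programming* 1, 1984.

[11] L. Hunsberger, R. Posenato. Simpler and faster algorithm for checking the dynamic consistency of conditional simple temporal networks. *IJCAI*, 2018.

[12] L. Hunsberger, R. Posenato, C. Combi. A sound-and-complete propagation-based algorithm for checking the dynamic consistency of conditional simple temporal networks. *TIME*, 2015.

[13] L. Hunsberger, R. Posenato, C. Combi. The dynamic controllability of conditional STNs with uncertainty. *PlanEx Workshop at ICAPS*, 2012.

[14] P. G. Jeavons, M. C. Cooper. Tractable constraints on ordered domains. *Artificial Intelligence* 79, 1995.

[15] I. Tsamardinos, T. Vidal, M. E. Pollack. CTP: a new constraint-based formalism for conditional, temporal planning. *Constraints* 8, 2003.
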